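\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\inv}{^{-1}}
\newcommand{\FN}{F_N}
\newcommand{\That}{\widehat T}
\newcommand{\Tbar}{\overline T}
\newcommand{\Cay}{\mathcal C}

\begin{document}

\title{Indecomposable $\FN$-trees, walls and diagonal leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Coulbois, Hilion and Reynolds proved that a free $\FN$-tree with dense
  orbits is indecomposable exactly when its dual lamination is minimal up
  to diagonal leaves. We give a short proof. Their two inductions and their
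  train tracks are replaced by one cut-and-paste argument in
  $\partial\FN$: a sublamination that fails to connect a fiber of the map
  $Q$ misses a \emph{wall} associated with a trivial or cyclic subgroup.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be an $\R$-tree with dense orbits in the boundary of Outer space.
Its dual lamination $L(T)$ records which points of $\partial\FN$ are
identified by the Levitt--Lustig map $Q$ \cite{LL03,CHL08}. Here a
\emph{lamination} is a non-empty closed set of pairs of distinct points of
$\partial\FN$, invariant under $\FN$ and under the flip; its elements are
\emph{leaves}. This paper concerns the theorem of Coulbois, Hilion and
Reynolds \cite{CHR15} which matches a mixing property of $T$ with a
minimality property of $L(T)$.

The mixing property is due to Guirardel \cite{Gui08}. An \emph{arc} is a
non-degenerate segment, and two subtrees \emph{overlap} if they share an arc.

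\begin{defn}
  The tree $T$ is \textbf{indecomposable} if, given arcs $I$ and $J$, one
  can cover $I$ by translates $u_1J,\ldots,u_nJ$ such that $u_iJ$ overlaps
  $u_{i+1}J$ for all $i<n$.
\end{defn}

A pair $(X,Y)$ of distinct points is \textbf{diagonal} over a lamination $L$
if there is a chain $X=X_0,X_1,\ldots,X_n=Y$ with every $(X_i,X_{i+1})$ in
$L$. A lamination is minimal if it has no proper sublamination.

\begin{defn}
  A lamination is \textbf{minimal up to diagonal leaves} if it has exactly
  one minimal sublamination $L_0$, and its leaves outside $L_0$ are
  diagonal over $L_0$ and form finitely many $\FN$-orbits.
\end{defn}

\begin{thmA}[\cite{CHR15}]
  Suppose that $\FN$ acts by isometries on an $\R$-tree $T$, freely,
  minimally and with dense orbits. Then $T$ is indecomposable if and only
  if $L(T)$ is minimal up to diagonal leaves. When this holds, the minimal
  sublamination is the set $L(T)'$ of non-isolated leaves.
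\end{thmA}

Theorem~A extends results on fully irreducible automorphisms
\cite{BFH97,KL14}, and it is an ingredient in the description of the
boundary of the free factor complex \cite{BR15}. The proof in \cite{CHR15}
encodes $T$ by a system of isometries on a compact tree. It runs the Rips
machine when $T$ is of Levitt type, and a splitting induction when $T$ is
of surface type; splitting points are found by comparing two indices.
Minimality is then read from the resulting train tracks, and diagonal leaves
from their Whitehead graphs. The later treatment by Guirardel and Horbez
\cite{GH19}, which covers free products, also uses both inductions.

Our proof needs none of this. We quote only basic facts from
\cite{LL03,CHL07} and the finiteness of the $Q$-index \cite{CH14}. The
latter is proved in \cite{CH14} with the Rips machine and is also quoted in
\cite{CHR15}; we do not need its equality case. The proof of Theorem~A
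occupies Sections~\ref{S.Walls} and~\ref{S.Diagonal}. Like the original, it
uses two results of Reynolds on subgroups that carry a leaf. We reprove them
in Section~\ref{S.Subgroups}, so that nothing else is taken on trust; a
reader who knows them can skip those proofs.

Several of the ideas have earlier sources. The relation between splittings
and cut sets in a boundary, or in a quotient of $\partial\FN$, goes back to
Otal and Bowditch \cite{Ota92,Bow98}; see also \cite{Cas16}. Recording the
side of each translate of a wall is Sageev's idea \cite{Sag95}. Bestvina and
Reynolds \cite{BR15} combine the topology of the compactified tree with the
$Q$-index to prove a \emph{maximality} property of $L(T)$. What we believe
to be new is the construction of a wall from a missing leaf
(Proposition~\ref{P.Find}). It is modeled on a classical argument for
surfaces.

\subsection{The Argument on a Surface}

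Take a geodesic lamination on a hyperbolic surface, and suppose that a
sublamination $L$ misses a recurrent leaf. Choose a short transversal to
that leaf, disjoint from $L$. The leaf crosses the transversal twice in the
same direction. A piece of the leaf and a piece of the transversal then
close up into an essential curve disjoint from $L$, so $L$ does not fill.
No train track is involved.

\subsection{The Argument in a Free $\FN$-Tree}

Suppose that a leaf of $L(T)$ is not diagonal over a sublamination $L$. Then
some clopen set $U\subseteq\partial\FN$ splits a fiber $Q\inv(x)$ without
splitting any leaf of $L$ over $x$. This set plays the part of the
transversal. Consider the points of the tree whose fiber is split by $U$,
but over which no leaf of $L$ is split.

If these points contain no arc, we cut the tree at finitely many places and
trim $U$ to a clopen set that no leaf of $L$ crosses. If they contain an
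arc, we find an element $g$ translating along it, and glue the $g$-translates
of a piece of $U$; this is the closed curve above. In both cases
$L$ misses a wall, and so its leaves are carried by subgroups of infinite
index. That cannot happen if $T$ is indecomposable.

Thus $L(T)$ is the diagonal closure of \emph{each} of its sublaminations.
Minimality is deduced from this at the end, which reverses the order of
\cite{CHR15}.

\section{Background}

\begin{convention}
  Throughout, $N\geq2$ and $T$ is an $\R$-tree with a free, minimal,
  isometric action of $\FN$ with dense orbits.
\end{convention}

\subsection{The Observers' Topology}

Let $\Tbar$ be the metric completion of $T$ and let
$\That=\Tbar\cup\partial T$. Interiors of segments of $\That$ lie in $T$. A
\textbf{direction} at $y$ is a component of $\That\ssm\{y\}$. We give
$\That$ the \textbf{observers' topology}, which is generated by the
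directions. It is compact, Hausdorff and connected, it is weaker than the
metric topology, and it induces the usual topology on segments
\cite{CHL07}. If $d$ is a direction at $y$, then $d\cup\{y\}$ is closed. The
projection of $\That$ onto a segment is continuous, since the preimage of an
open initial or terminal subinterval is a direction.

Every branch point of $T$ is the center of three points of a fixed orbit,
so there are only countably many. The other points of $T$ have exactly two
directions, and we call them \textbf{non-branching}.

\subsection{The Map $Q$ and the Dual Lamination}

\begin{prop}[\cite{LL03}; see {\cite[\S2]{CHL07}} and {\cite[\S3]{CHL08}}]
  \label{P.Q}\leavevmode
  \begin{enumerate}
  \item[(i)] There is a continuous equivariant surjection
    $Q:\partial\FN\to\That$ such that $u_nP\to Q(X)$ whenever $P\in T$ and
    $u_n\in\FN$ converges to $X\in\partial\FN$.
  \item[(ii)] Each point of $\partial T$ has a single preimage.
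  \item[(iii)] For $P\in T$ and $\varepsilon>0$, some basis $A$ of $\FN$
    satisfies $\sum_{a\in A}d(P,aP)<\varepsilon$.\qed
  \end{enumerate}
\end{prop}

The \textbf{dual lamination} is
\[
  L(T)=\{(X,Y)\mid X\neq Y,\ Q(X)=Q(Y)\}.
\]
It is non-empty because $\That$ is connected and $\partial\FN$ is not. We
say that the leaf $(X,Y)$ lies \textbf{over} $Q(X)$, which is a point of
$\Tbar$ by (ii). A finitely generated subgroup $H$ \textbf{carries} the leaf
if $X,Y\in\partial H$.

Fix a Cayley tree $\Cay$ of $\FN$ and view leaves as lines in $\Cay$. The
leaves of a lamination through a given vertex form a compact set. In
particular, every lamination contains a minimal one.

For a free action, the bound on the $Q$-index reads as follows.

\begin{thm}[{\cite[Theorem 5.3]{CH14}}]\label{T.Index}
  The sum of $\max\{0,\#Q\inv(x)-2\}$ over the orbits of points
  $x\in\Tbar$ is at most $2N-2$. In particular, every fiber of $Q$ has at
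  most $2N$ points, and only finitely many orbits of fibers have more than
  two.\qed
\end{thm}

\subsection{Overlaps}

For an arc $J\subseteq T$, let $H(J)$ be the subgroup generated by all $g$
such that $gJ$ overlaps $J$. Thus $u\in H(J)$ if and only if $J$ is joined to
$uJ$ by a \textbf{chain}: a finite sequence of translates of $J$ in which
consecutive terms overlap.

\begin{lem}\label{L.Overlap}
  The tree $T$ is indecomposable if and only if $H(J)=\FN$ for every arc
  $J$. In that case every orbit in $T$ meets every arc.
\end{lem}
\begin{proof}
  Suppose that $T$ is indecomposable, and let $u\in\FN$. Some arc overlaps
  both $J$ and $uJ$. A chain covering it has a term overlapping $J$ and a
  term overlapping $uJ$, so $u\in H(J)$. Conversely, if $H(J)=\FN$, then
  $\FN J$ is an invariant subtree, hence equal to $T$. This gives the last
  claim. Moreover, the endpoints of any arc $I$ lie in translates of $J$,
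  and a chain joining these translates covers $I$.
\end{proof}

\section{Subgroups Carrying a Leaf}\label{S.Subgroups}

Both propositions of this section are due to Reynolds. The first is
\cite[Corollary 4.8]{Rey11}. The second is a form of the result on
transverse families quoted in \cite[\S2]{CHR15}; see also \cite{Rey12}. It
is used only for the ``if'' part of Theorem~A.

\subsection{Subgroups of Infinite Index}

The maximal-overlap step below resembles an argument of Guirardel recorded
in \cite[\S4]{Rey11}.

\begin{prop}\label{P.Infinite}
  If $T$ is indecomposable, no finitely generated subgroup of infinite
  index carries a leaf of $L(T)$.
\end{prop}
\begin{proof}
  Suppose that $H$ is such a subgroup, of least possible rank, and that it
  carries $(X,X')\in L(T)$.

  \emph{The closed set $Q(\partial H)$ contains an arc.} If not, pick a
  non-branching point $y\notin Q(\partial H)$ on the axis of some
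  $h\in H\ssm\{1\}$. Each segment $[p,q]$ of $T$ meets $Hy$ in a finite
  set. Indeed, otherwise $y\in[h_np,h_nq]$ for a sequence $h_n\in H$
  converging in $\partial H$, whereas $h_np$ and $h_nq$ tend to a common
  point other than $y$. So the components of $T\ssm Hy$ and the points of
  $Hy$ are the vertices and edges of a simplicial $H$-tree $S$. Its edge
  stabilizers are trivial and $h$ is hyperbolic in it, so its vertex groups
  are proper free factors of $H$.

  Blow up the vertices of $S$ to get a free cocompact $H$-tree. The line
  $(X,X')$ in this tree crosses no edge of $S$. For if $h_n\to X$ and
  $h_n'\to X'$ in $H$, and $p\in T\ssm Hy$, then $h_np$ and $h'_np$ both
  tend to $Q(X)\notin Hy$, so any given point of $Hy$ eventually fails to
  separate them. Hence a vertex group of $S$ carries $(X,X')$, contrary to
  the choice of $H$.

  \emph{Maximal overlap.} Let $\Cay_H\subseteq\Cay$ be the minimal subtree
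  of $H$, and let $r$ be the number of vertices of $\Cay_H/H$. A vertex of
  $\Cay$ lies in $u\Cay_H$ for at most $r$ cosets $uH$. So a point of
  $\partial\FN$ lies in $u\partial H$ for at most $r$ cosets. By
  Theorem~\ref{T.Index}, for every arc $J$ the set
  \[
    \mathcal S(J)=\{uH\mid J\subseteq uQ(\partial H)\}
  \]
  has at most $2Nr$ elements. Choose $J$ with $\#\mathcal S(J)$ maximal;
  this number is positive by the first step. If $gJ$ overlaps $J$, then
  $\mathcal S(J\cap gJ)$ contains both $\mathcal S(J)$ and
  $g\mathcal S(J)$, so these two sets are equal. Thus $H(J)=\FN$ preserves
  a finite non-empty subset of $\FN/H$, and $H$ has finite index, a
  contradiction.
\end{proof}

\subsection{Free Factors}

The next proof uses the standard suspension of a system of isometries on a
finite tree, and a finiteness argument of Imanishi type; compare
\cite{GLP94,Gui08}.

\begin{prop}\label{P.Factor}
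  For every arc $J\subseteq T$, the group $H=H(J)$ is a free factor of
  $\FN$, and it carries a leaf of $L(T)$.
\end{prop}
\begin{proof}
  Let $Y$ be the closure in $T$ of the subtree $HJ$. If $uY$ overlaps $Y$,
  then some $uhJ$ overlaps some $h'J$ with $h,h'\in H$, so $u\in H$. Thus
  $H$ is the stabilizer of $Y$, and distinct translates of $Y$ do not
  overlap.

  Fix a basis $A$. Let $D\supseteq J$ be a finite subtree of $T$ such that
  $D_a=D\cap aD$ is non-empty for all $a\in A^{\pm1}$. Form a graph whose
  vertices are the translates $Z$ of $Y$ that overlap $D$, with an edge
  labeled $a\in A$ from $Z$ to $a\inv Z$ whenever $Z$ overlaps $D_a$. Let
  $\Gamma$ be the component of $Y$. The loops of $\Gamma$ at $Y$ spell a
  subgroup $H_D\leq H$, which increases with $D$. Any $h\in H$ lies in
  $H_D$ once $D$ contains $w\inv J$ for every prefix $w$ of $h$. Ascending
  chains of free factors stabilize, so $H$ is a free factor if every $H_D$
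  is.

  \emph{The graph $\Gamma$ is finite.} Let $E$ be the finite set of
  frontier points in $D$ of the trees $D_a$, $a\in A^{\pm1}$. Since the
  trees $Z\cap D$ are non-degenerate and do not overlap, only finitely many
  of them meet $E$. Each of the others is contained in every $D_a$ that it
  meets. So the length of $Z\cap D$ is constant on each component of the
  graph obtained by deleting from $\Gamma$ the vertices that meet $E$. As
  $D$ has finite length, these components are finite. Since $\Gamma$ is
  connected and locally finite, it is finite.

  \emph{The group $H_D$ is a free factor.} Build $\Sigma$ from $D$ by
  attaching, for each $a\in A$, a band $D_a\times[0,1]$ with $(x,0)\sim x$
  and $(x,1)\sim a\inv x$. Build $\Sigma'$ in the same way from the disjoint
  union of the trees $Z\cap D$, one for each vertex of $\Gamma$, with one
  band $(Z\cap D_a)\times[0,1]$ for each edge. The natural map
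  $\iota:\Sigma'\to\Sigma$ induces the inclusion $H_D\to\FN$ on fundamental
  groups.

  Add to $E$ the frontier points in $D$ of these trees $Z\cap D$. Let $R$ be
  the union of $E$ and all segments $\{x\}\times[0,1]$ of bands of $\Sigma$
  that have an end in $E$. This finite graph is a forest, because a circuit
  would spell a non-trivial element fixing a point of $T$. The graph
  $R'=\iota\inv(R)$ immerses in $R$, so it is a forest too. A point of
  $Z\cap D$ outside $E$ has a neighborhood in $D$ that lies in $Z$, meets
  no other vertex tree, and lies in each $D_a$ that it meets. Hence $\iota$
  maps $\Sigma'\ssm R'$ homeomorphically onto an open subset of
  $\Sigma\ssm R$, which is also closed by compactness. Now collapse each
  component of $R$ and of $R'$ to a point; this does not change the
  fundamental groups. The collapsed $\Sigma$ is obtained from the disjoint
  union of the collapsed $\Sigma'$ and another finite complex by
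  identifying finitely many points. Van Kampen's theorem gives the claim.

  \emph{The group $H$ carries a leaf.} Every arc $I$ overlaps $gI$ for some
  $g\neq1$. To see this, choose $P$ and a basis $B$ with
  $\sum_{b\in B}d(P,bP)$ less than the length of $I$. By minimality,
  finitely many translates of the segments $[P,bP]$ cover $I$. Comparing
  lengths, there are $b\in B$ and $u\neq v$ such that $u\inv I$ and
  $v\inv I$ overlap inside $[P,bP]$.

  Apply this to subarcs of $J$ shrinking to a point $x\in J$. We get
  $g_n\in H\ssm\{1\}$ with $g_nx\to x$. By freeness infinitely many $g_n$
  are distinct, so a subsequence converges to some $X\in\partial H$, and
  $Q(X)=x$. Thus $J\subseteq Q(\partial H)$. Since $\partial H$ is compact
  and totally disconnected, $Q$ is not injective on it.
\end{proof}

\section{Walls}\label{S.Walls}

\begin{defn}
  A \textbf{wall} consists of a subgroup $G\leq\FN$, trivial or infinite
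  cyclic, and a partition
  \[
    \partial\FN\ssm\partial G=V^+\sqcup V^-
  \]
  into two non-empty, open, $G$-invariant sets, its \textbf{sides}. A
  lamination \textbf{misses} the wall if none of its leaves has one end on
  each side.
\end{defn}

If $g\neq1$, then $Q$ sends $g^{\pm\infty}$ to the two ends of the axis of
$g$ in $T$. By Proposition~\ref{P.Q}(ii), these ends have no other
preimages. In particular, no leaf of $L(T)$ has an end in a translate of
$\partial G$.

\subsection{Laminations That Miss a Wall}

\begin{lem}\label{L.Wall}
  If a lamination $L\subseteq L(T)$ misses a wall, then each leaf of $L$ is
  carried by a finitely generated subgroup of infinite index.
\end{lem}
\begin{proof}
  Let $B_0\subseteq\Cay$ be a vertex if $G$ is trivial, and the axis of $G$
  otherwise. The points of $\partial\FN\ssm\partial G$ that project to a
  given vertex of $B_0$ form a compact set, which the wall divides into two
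  clopen pieces. As $B_0/G$ is finite, some metric neighborhood $B$ of
  $B_0$ therefore meets every line from $V^+$ to $V^-$.

  There is $m\geq1$ such that no leaf of $L$ shares a path of length $m$
  with a translate of $B$. Otherwise, as $B/G$ is finite, a limit of leaves
  of $L$ would lie in $B$ and so have its ends in $\partial G$.

  Each leaf of $L$ has both ends on the same side of each translate of the
  wall. Call two leaves \emph{equivalent} if no translate of the wall has
  them on opposite sides. This is an $\FN$-invariant equivalence relation
  on $L$. We claim that two leaves sharing a path $\sigma$ of length $m$ are
  equivalent. Write them as $(X,Y)$ and $(X',Y')$, with $X$ and $X'$ beyond
  the same end of $\sigma$. If $u$ translates the wall to one that has them
  on opposite sides, then the lines $(X,X')$ and $(Y,Y')$ both meet $uB$.
  Since $\sigma$ lies between these lines, $\sigma\subseteq uB$, contrary to
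  the choice of $m$.

  Fix $l\in L$, and let $H$ be the stabilizer of its equivalence class. By
  the claim, two subpaths of $l$ of length $m$ that are in the same
  $\FN$-orbit are in the same $H$-orbit. So $l$ projects to a finite
  subgraph of $\Cay/H$. The fundamental group of this subgraph gives a
  finitely generated subgroup of $H$ that carries $l$. Finally, the
  $H$-orbit of an end of $l$ avoids one side of the wall, so it is not dense
  in $\partial\FN$. Hence $H$ has infinite index.
\end{proof}

\subsection{Finding a Wall}

\begin{prop}\label{P.Find}
  Let $T$ be indecomposable and let $L\subseteq L(T)$ be a lamination. If
  some leaf of $L(T)$ is not diagonal over $L$, then $L$ misses a wall.
\end{prop}
\begin{proof}
  For a clopen set $U\subseteq\partial\FN$, put
  \begin{align*}
    K(U)&=Q(U)\cap Q(\partial\FN\ssm U),\\
    K_L(U)&=\{Q(X)\mid (X,Y)\in L,\ X\in U,\ Y\notin U\}.
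  \end{align*}
  These sets are compact, and $K_L(U)\subseteq K(U)\subseteq\Tbar$.

  Let $(X,Y)$ be a leaf that is not diagonal over $L$, and let $x=Q(X)$.
  The fiber $Q\inv(x)$ is finite. So there is a clopen set $U$ that meets
  this fiber in exactly the points joined to $X$ by a possibly empty chain
  of leaves of $L$. Then $Y\notin U$, and $x\in K(U)\ssm K_L(U)$.

  \medskip\noindent\emph{Case 1: $K(U)\ssm K_L(U)$ contains no arc.}
  Let $d$ be a direction at a point $y\notin K(U)$. The fiber $Q\inv(y)$
  lies either in $U$ or in its complement. Define $U'=U\cup Q\inv(d)$ in
  the first case and $U'=U\ssm Q\inv(d)$ in the second. The set $U'$ is
  unchanged if we replace the open set $d$ by the closed set $d\cup\{y\}$,
  so it is clopen. Clearly
  \[
    K(U')=K(U)\ssm d,\qquad K_L(U')=K_L(U)\ssm d.
  \]
  Call this operation \emph{trimming} $d$.

  For $z\in K_L(U)$, an initial arc of $[x,z]$ avoids the closed set
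  $K_L(U)$. By hypothesis it has an interior point $y\notin K(U)$. The
  direction at $y$ that contains $z$ does not contain $x$. By compactness,
  finitely many such directions cover $K_L(U)$. Trim them one after the
  other, which is possible because $K$ only shrinks. The result is a clopen
  set $V$ with $x\in K(V)$ and $K_L(V)=\emptyset$. So $V$ and its complement
  are the sides of a wall, with $G$ trivial, that $L$ misses.

  \medskip\noindent\emph{Case 2: $K(U)\ssm K_L(U)$ contains an arc $I$.}
  We may assume that $I\subseteq T$. Orient $I$, and let $\pi:\That\to I$ be
  the projection. A non-branching interior point of $I$ is its own only
  preimage under $\pi$, so it is not in the compact set $\pi(K_L(U))$.
  Hence $\pi(K_L(U))$ avoids an open interval $I_0$ in the interior of $I$.

  Fix a non-branching point $p\in T$. By Lemma~\ref{L.Overlap}, infinitely
  many translates $up$ lie in $I_0$. For each of them, record which of the
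  two directions at $p$ is sent by $u$ to the forward direction along $I$,
  and record the subset $u\inv U\cap Q\inv(p)$ of the finite set $Q\inv(p)$.
  Two of these points, $a=u_1p$ and $b=u_2p$ with $a$ before $b$, have the
  same record. Put $g=u_2u_1\inv$. Then $g$ sends $a$ to $b$, and the
  forward direction at $a$ to the forward direction at $b$. So $[a,b]$ is a
  fundamental domain for $g$ on its axis. Moreover,
  \begin{equation}\label{E.Match}
    g\bigl(U\cap Q\inv(a)\bigr)=U\cap Q\inv(b).
  \end{equation}

  The closed set $W=\pi\inv([a,b])$ is disjoint from $K_L(U)$. As $a$ and
  $b$ are non-branching, $W$ is also the set of points whose projection to
  the axis of $g$ lies in $[a,b]$. The sets $g^nW$ thus form a locally
  finite cover of the complement in $\That$ of the two ends of the axis.
  Only consecutive ones meet, and $W\cap gW=\{b\}$. Put $G=\langle g\rangle$
  and
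  \[
    V^+=\bigcup_{n\in\Z}g^n\bigl(Q\inv(W)\cap U\bigr),\qquad
    V^-=\bigcup_{n\in\Z}g^n\bigl(Q\inv(W)\ssm U\bigr).
  \]
  These $G$-invariant sets cover $\partial\FN\ssm\partial G$, and they are
  disjoint by \eqref{E.Match}. They are closed in
  $\partial\FN\ssm\partial G$ by local finiteness, hence also open. Both are
  non-empty because $a\in K(U)$. So they are the sides of a wall. A leaf of
  $L$ from $V^+$ to $V^-$ would have a $G$-translate lying over a point of
  $W$, and that point would belong to $K_L(U)$. Therefore $L$ misses the
  wall.
\end{proof}

\section{Diagonal Leaves}\label{S.Diagonal}

\subsection{Decomposable Trees}

\begin{lem}\label{L.Converse}
  If $T$ is not indecomposable, then $L(T)$ is not minimal up to diagonal
  leaves.
\end{lem}
\begin{proof}
  By Lemma~\ref{L.Overlap} and Proposition~\ref{P.Factor}, a proper free
  factor carries a leaf of $L(T)$. So, in the Cayley tree of a suitable
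  basis, some leaf crosses no edge labeled by a certain basis element $a$.
  The leaves of $L(T)$ with this property form a lamination.

  Suppose that $L(T)$ is minimal up to diagonal leaves. Then this lamination
  contains the unique minimal sublamination $L_0$. A line that is diagonal
  over $L_0$ lies in a union of leaves of $L_0$. So no leaf of $L(T)$
  crosses an edge labeled $a$. Such an edge then divides $\partial\FN$ into
  two non-empty compact sets with disjoint images under $Q$. This is
  impossible, as $\That$ is connected.
\end{proof}

\subsection{Isolated Leaves and the Main Result}

\begin{prop}\label{P.Diag}
  Let $T$ be indecomposable and let $L\subseteq L(T)$ be any lamination.
  \begin{enumerate}
  \item[(i)] Every leaf of $L(T)$ is diagonal over $L$.
  \item[(ii)] The set $L(T)\ssm L$ consists of finitely many orbits.
  \item[(iii)] $L(T)'\subseteq L$.
  \end{enumerate}
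\end{prop}
\begin{proof}
  (i) Otherwise $L$ misses a wall by Proposition~\ref{P.Find}, and
  Lemma~\ref{L.Wall} contradicts Proposition~\ref{P.Infinite}.

  (ii) A chain of leaves stays in one fiber of $Q$. So, by (i), the leaves
  in a fiber with two points belong to $L$. The other leaves form finitely
  many orbits by Theorem~\ref{T.Index}.

  (iii) Suppose that $l\in L(T)'\ssm L$. As $L$ is closed, (ii) shows that
  $l=\lim u_nl_0$ for one leaf $l_0\in L(T)$ and distinct elements $u_n$.
  By (i), each end of $l_0$ is an end of a leaf of $L$. So every subpath of
  $l_0$ that avoids a suitable finite set lies in a leaf of $L$. If $\sigma$
  is a finite subpath of $l$, then $u_n\inv\sigma$ is such a subpath of
  $l_0$ for large $n$. Hence every finite subpath of $l$ lies in a leaf of
  $L$, and so $l\in L$, a contradiction.
\end{proof}

We can now conclude.

\begin{thmA}
  Suppose that $\FN$ acts by isometries on an $\R$-tree $T$, freely,
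  minimally and with dense orbits. Then $T$ is indecomposable if and only
  if $L(T)$ is minimal up to diagonal leaves. When this holds, the minimal
  sublamination is $L(T)'$.
\end{thmA}
\begin{proof}
  The ``if'' part is Lemma~\ref{L.Converse}. Assume that $T$ is
  indecomposable. A leaf of $L(T)$ has trivial stabilizer, since $\FN$ acts
  freely on $\Tbar$. Translating its vertices to the origin of $\Cay$ thus
  gives infinitely many leaves in a compact set. So $L(T)'$ is non-empty.
  It is closed and invariant, hence a lamination. By
  Proposition~\ref{P.Diag}(iii) it is contained in every sublamination of
  $L(T)$, so it is the unique minimal one. Parts (i) and (ii) of that
  proposition, applied to $L=L(T)'$, complete the proof.
\end{proof}

Since the fibers of $Q$ are finite, $L(T)'$ is also the set of limits of
leaves lying over pairwise distinct points, which is the \emph{regular
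sublamination} of \cite{CHR15}.

\end{document}
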